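# Fluctuations in multi-scale hematopoiesis: the full phase diagram and the sharp rate of convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnet and Méléard described the amplified fluctuations of mature blood cells in a three-type branching model with exponents $\gamma_2<\gamma_3<1$. We determine the order and the functional limit of the fluctuations for any number of types, all positive exponents and all time scales $K^\theta$, $\theta>0$. The dominant noise can come from any compartment, and the limit need not be Gaussian. In the regime of Bonnet and Méléard, with any number of types, we also obtain a second-order expansion and the exact order of the Wasserstein distance to the limit. Finally, we find necessary and sufficient conditions for their centering to be valid.

## 1. The model and known results

Fix $n\ge3$ and positive numbers $\tau_1,\dots,\tau_n,\gamma_2,\dots,\gamma_n$. A cell of type $i<n$ splits into two cells of type $i$ at rate $b_i$, and into two cells of type $i+1$ at rate $d_i$. A cell of type $n$ dies at rate $d_n$. The rates depend on a large parameter $K$:
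$$b_1=d_1=\frac{\tau_1}2,\qquad b_n=0,\quad d_n=\tau_nK^{-\gamma_n},$$
$$b_i=\frac{\tau_i}2(1-K^{-\gamma_i}),\quad d_i=\frac{\tau_i}2(1+K^{-\gamma_i})\qquad(1<i<n).$$
Type 1 cells are stem cells, type $n$ cells are mature, and the others are progenitors. Let $N_i(t)$ be the number of cells of type $i$. Put $\gamma_1=1$ and
$$\Gamma_i=\gamma_1+\dots+\gamma_i,\qquad g_i=\max_{j\le i}\gamma_j .$$
The equilibrium sizes corresponding to $K$ stem cells are
$$m_1=K,\qquad m_i=\frac{2d_{i-1}m_{i-1}}{d_i-b_i}\sim\frac{\tau_1}{\tau_i}K^{\Gamma_i}.$$

**The result of Bonnet and Méléard.** Let $n=3$ and $\gamma_2<\gamma_3<1$. Put $Z_i^K(t)=N_i(K^{\gamma_3}t)/K^{\Gamma_i}$, let $z_3$ solve $z_3'=\tau_1x_1-\tau_3z_3$, and set
$$(V_1^K,V_3^K)=K^{(1-\gamma_3)/2}(Z_1^K-x_1,\ Z_3^K-z_3).$$
The main theorem of [1] (Theorem 4) assumes moment bounds at time $0$ and convergence in law of $(V_1^K(0),V_3^K(0))$. It states that $(V_1^K,V_3^K)\Rightarrow(V_1,V_3)$, where, for a Brownian motion $B$,
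$$dV_1=\sqrt{\tau_1x_1}\,dB,\qquad dV_3=(\tau_1V_1-\tau_3V_3)\,dt. \tag{1}$$
Theorem 3 of [1] treats the first two types on the time scale $K^{\gamma_2}$. To my knowledge these remain the best fluctuation results for this model. My statements about [1] refer to its arXiv version. The revised version also has three types, but I have not compared the two texts.

**Related results.**

- Kang, Kurtz and Popovic [2] and Enger and Pfaffelhuber [3] give general criteria for limit theorems in multi-scale reaction networks.
- For critical decomposable Galton–Watson processes with fixed offspring laws, limit laws go back to Foster and Ney [4]. Sagitov [5] and Barczy and Bezdány [6] obtain limits described by iterated integrals of diffusions. The stem-dominated case $\theta=1$ of Theorem 1 is a near-critical analogue of these results.
- Bansaye, Fernández Baranda, Giraudier and Méléard [7] prove a law of large numbers for a different, regulated model with a growing number of compartments.

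## 2. New results

### 2.1 The limit theorem

Fix $\theta>0$ and $T>0$. Let $\|\cdot\|$ be the supremum norm on $[0,T]$. Define
$$X_i(t)=\frac{N_i(K^\theta t)}{m_i},\qquad \theta_i=\theta\wedge g_i,\qquad \alpha_1=0,\qquad \alpha_i=\tau_iK^{\theta-\gamma_i}\quad(i\ge2).$$
Call $i$ *slow* if $\gamma_i\ge\theta$ and *fast* otherwise. We observe the compartments $k$ with $g_k\ge\theta$. The others are empty on this time scale (§4.5).

**Centering.** Let $\bar X_1\equiv X_1(0)\mathbf 1_{\theta\le1}$ and
$$\bar X_i'=\alpha_i(\bar X_{i-1}-\bar X_i),\qquad \bar X_i(0)=X_i(0)\qquad(i\ge2).$$
For $\theta\le1$, $\bar X$ is the mean of $X$ given $N(0)$. For $\theta>1$, it is the mean contribution of the initial cells of types $2,\dots,n$.

**Exponents.** For $i\le k$ let
$$e_{ik}=\theta_i-\Gamma_i-\gamma_n\mathbf 1_{i=n}-2(\theta-\gamma_i)_+-2\sum_{j=i+1}^k(\gamma_j-\theta)_+ , \tag{2}$$
$$e_k=\max_{i\le k}e_{ik},\qquad \mathcal I_k=\{i\le k:e_{ik}=e_k\}.$$
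The set $\mathcal I_k$ will be the set of noise sources that dominate in compartment $k$.

**Limit processes.** For $\alpha\ge0$ let
$$F_\alpha f(t)=\alpha\int_0^te^{-\alpha(t-s)}f(s)\,ds.$$
Put $\lambda_1=0$ and $\lambda_j=\tau_j\mathbf 1_{\gamma_j=\theta}$ for $j\ge2$. For $j\ge2$, let $H_j$ be the identity $I$ if $j$ is fast, and
$$H_jf(t)=\tau_j\int_0^te^{-\lambda_j(t-s)}f(s)\,ds\quad\text{if $j$ is slow.}$$

Fix $x\in[0,\infty)^n$ with $x_1>0$, and independent standard Brownian motions $W_1,\dots,W_n$. Let $\zeta$ be the first zero of $w=x_1+\sqrt{\tau_1}W_1$. It is a positive $\frac12$-stable variable. Set
$$c(t)=\sup\Big\{u\le\zeta:\int_0^u\frac{dv}{w(v)}\le t\Big\}. \tag{3}$$
By Lamperti's representation [8], $w\circ c$ is a Feller diffusion, solving $d\mathcal Z=\sqrt{\tau_1\mathcal Z}\,dB$, and $c(t)=\int_0^tw(c(s))\,ds$.

Let $y_1$ equal $x_1$, $w\circ c$ or $0$ according as $\theta<1$, $\theta=1$ or $\theta>1$. For $i\ge2$ let
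$$y_i=y_{i-1}\quad(i\text{ fast}),\qquad y_i(t)=x_ie^{-\lambda_it}+F_{\lambda_i}y_{i-1}(t)\quad(i\text{ slow}).$$
For slow $i\le k$ define
$$Y_{ik}=\frac{\tau_i}{\sqrt{\tau_1}}\,H_k\cdots H_{i+1}(I-F_{\lambda_i})\Big[W_i\Big(\int_0^\cdot y_i\Big)\Big]. \tag{4}$$
By Lemma 5 below, any fast $i\in\mathcal I_k$ precedes the first slow index $p$. For $i<p\le k$ define
$$Y_{ik}=\xi_i\,H_k\cdots H_{p+1}\big[\tau_pe^{-\lambda_p\,\cdot}\big],\qquad \xi_1=\zeta,\quad \xi_i=\frac{W_i(x_i/\tau_i)}{\sqrt{\tau_1}}\ \ (i\ge2). \tag{5}$$

**Theorem 1.** *Assume only that $X(0)\to x$ in probability. Then, jointly for all $k$ with $g_k\ge\theta$,*
$$Y_k^K:=K^{-e_k/2}(X_k-\bar X_k)\ \Longrightarrow\ Y_k:=\sum_{i\in\mathcal I_k}Y_{ik}.$$
*The convergence is in $\mathbb D([0,T])$ if $\theta\le1$, and in $\mathbb D([s,T])$ for every $s\in(0,T)$ if $\theta>1$. The conditional laws given $N(0)$ converge in probability to the same limit.*

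*If $x_i>0$ for some $i\in\mathcal I_k$, for instance if the system starts at equilibrium, then $Y_k(t)$ is non-degenerate for every $t>0$. The fluctuations of $N_k$ then have exact order $K^{\Gamma_k+e_k/2}$.*

Already for three types this gives phase transitions that are absent from [1]. Take $k=n=3$, $\theta=\gamma_3$ and all $x_i>0$, and write $\kappa=\gamma_2\wedge\gamma_3$. By (2), the fluctuations of $N_3$ have order $K^{\chi/2}$, where
$$\chi=\max\big\{1+2\kappa+3(\gamma_3\wedge1),\ \ 1+\gamma_2+2\kappa+(\gamma_3\wedge g_2),\ \ 1+\gamma_2+\gamma_3\big\}.$$
Comparing the three terms gives the following table.

| Region | Dominant noise | $\chi$ | Limit |
|---|---|---|---|
| $\gamma_3<1,\ \gamma_2<2\gamma_3$ | stem | $1+2\kappa+3\gamma_3$ | Gaussian |
| $\gamma_3=1,\ \gamma_2<2$ | stem | $4+2\kappa$ | integral of a Feller diffusion |
| $1<\gamma_3<\gamma_2+3,\ \gamma_2+\kappa<3$ | stem | $4+2\kappa$ | $\frac12$-stable |
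| $\gamma_3\le1,\ \gamma_2>2\gamma_3$ | progenitor | $1+\gamma_2+3\kappa$ | Gaussian |
| $1<\gamma_3<3\gamma_2,\ \gamma_2+\kappa>3$ | progenitor | $1+\gamma_2+3\kappa$ | Gaussian |
| $\gamma_3>\max(\gamma_2+3,3\gamma_2)$ | mature | $1+\gamma_2+\gamma_3$ | Gaussian, not amplified |

Where several sources tie, their contributions add. The range of [1] is a proper subset of the first row.

### 2.2 The sharp rate

Suppose now that
$$\gamma_*:=\max_{1<j<n}\gamma_j<\gamma_n=\theta<1. \tag{6}$$
For $n=3$ this is the assumption of [1]. Here $\mathcal I_n=\{1\}$ and $e_1=e_n=\theta-1$. Put
$$\varepsilon=K^{-(1-\gamma_n)/2},\qquad \delta=\sum_{1<j<n}\alpha_j^{-1}\asymp K^{-(\gamma_n-\gamma_*)},\qquad F=F_{\tau_n}.$$
For two processes, let $d_W(Y,\tilde Y)$ be the infimum of $\mathbb E\|Y-\tilde Y\|$ over all couplings.

**Theorem 2.** *Assume (6). Let $X(0)$ be deterministic and bounded, with $N_1(0)=x_1K+O(1)$. For each $K$, the process can be coupled with a standard Brownian motion $B$ so that, with*
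$$U=\sqrt{\tau_1x_1}\,B,\qquad Q(t)=\frac{\tau_1}4\big(B(t)^2-t\big),\qquad Y=FU,$$
*we have*
$$\mathbb E\|Y_1^K-U-\varepsilon Q\|=o(\varepsilon), \tag{7}$$
$$\mathbb E\|Y_n^K-Y-\varepsilon FQ+\delta Y'\|=o(\varepsilon+\delta). \tag{8}$$
*Moreover, with matching upper and lower bounds as $K\to\infty$,*
$$d_W(Y_n^K,Y)\asymp K^{-(1-\gamma_n)/2}+K^{-(\gamma_n-\gamma_*)}. \tag{9}$$

### 2.3 The centering of Bonnet and Méléard

**Corollary 3.** *Let $n=3$, $\theta=\gamma_3$, $\gamma_2<\gamma_3<1$ and $x_1>0$. Assume that $(V_1^K(0),V_3^K(0))$ converges in law and that $Z_2^K(0)$ is tight. Put $\eta=K^{-\gamma_2}$ and*
$$\beta_K(t)=u_K(1-e^{-\tau_3t})+\tilde u_K(e^{-\tau_3t}-e^{-\alpha_2t}),$$
$$u_K=\frac{\eta\,\tau_1Z_1^K(0)}{\varepsilon\tau_3},\qquad \tilde u_K=\frac{(1+\eta)\big(\tau_2Z_2^K(0)-\tau_1Z_1^K(0)\big)}{\varepsilon(\alpha_2-\tau_3)}.$$
*Then $(V_1^K,V_3^K-\beta_K)$ converges in law to the solution of (1), with $B$ independent of the initial value. The same holds without $\beta_K$ if and only if*
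$$2\gamma_2+\gamma_3>1\quad\text{and}\quad K^{(1+2\gamma_2-3\gamma_3)/2}\Big(Z_2^K(0)-\frac{\tau_1x_1}{\tau_2}\Big)\xrightarrow{\ \mathbb P\ }0. \tag{10}$$

Thus the moment assumptions of [1, Theorem 4] can be dropped, but condition (10) must be added. It holds for the simulations in [1], and fails for example when $(\gamma_2,\gamma_3)=(0.1,0.5)$.

## 3. An exact decomposition

We regard the cascade as a chain of linear filters, a viewpoint familiar from work on noise in gene networks [12]. We combine it with Kurtz's random time change representation [9, Chapter 6].

Until §4.4, $X(0)$ is deterministic and converges to $x$. The letter $C$ denotes constants independent of $K$. The jump rates are linear, so all martingales below are square integrable.

Let $P_i^\pm$ be independent unit Poisson processes, $\tilde P_i^\pm(u)=P_i^\pm(u)-u$, and $A_i(t)=\int_0^tN_i$. We construct $N$ from
$$N_i=N_i(0)+P_i^+(b_iA_i)-P_i^-(d_iA_i)+2P_{i-1}^-(d_{i-1}A_{i-1}),$$
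with the last term absent for $i=1$. Put $r_i=b_i+d_i$ and $v_i=r_im_iK^{\theta_i}$, so that $v_i\to\infty$. Define
$$W_i^K(u)=\frac{\tilde P_i^+(b_im_iK^{\theta_i}u)-\tilde P_i^-(d_im_iK^{\theta_i}u)}{\sqrt{v_i}},\qquad c_i^K(t)=K^{\theta-\theta_i}\int_0^tX_i,$$
$$\mu_i=\frac{\sqrt{v_i}}{m_i}\sim\frac{\tau_i}{\sqrt{\tau_1}}K^{(\theta_i-\Gamma_i-\gamma_n\mathbf 1_{i=n})/2}. \tag{11}$$
For $i\ge2$ we have $\theta_i<\Gamma_i$, so $\mu_i\to0$.

Compensating the Poisson processes gives
$$X_i(t)=X_i(0)+\alpha_i\int_0^t(X_{i-1}-X_i)+M_i(t),\qquad M_i=\mu_i\,W_i^K\circ c_i^K+R_i. \tag{12}$$
For $i=1$ the drift and $R_1$ vanish. The martingale $W_i^K\circ c_i^K$ has bracket $c_i^K$. For $i\ge2$, $R_i$ is the compensated influx from type $i-1$, and
$$\langle R_i\rangle=2\mu_i^2\,\frac{d_i-b_i}{r_i}\,K^{\theta_{i-1}-\theta_i}\,c_{i-1}^K. \tag{13}$$
The ratio $(d_i-b_i)/r_i$ equals $K^{-\gamma_i}$ for $1<i<n$, and $1$ for $i=n$.

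Solving (12), we get
$$X_i(t)=X_i(0)e^{-\alpha_it}+F_{\alpha_i}X_{i-1}(t)+(I-F_{\alpha_i})M_i(t). \tag{14}$$
By induction on $i$, this implies
$$\mathbb EX_i(t)\le\max_jX_j(0)\le C. \tag{15}$$
Iterating (14) gives $X_k-\bar X_k=\sum_{i\le k}\Delta_{ik}$, where
$$\Delta_{1k}=F_{\alpha_k}\cdots F_{\alpha_2}(X_1-\bar X_1),\qquad \Delta_{ik}=F_{\alpha_k}\cdots F_{\alpha_{i+1}}(I-F_{\alpha_i})M_i\quad(i\ge2). \tag{16}$$
If $\theta\le1$, the second formula also holds for $i=1$.

All these operators are convolutions, so they commute. Integration by parts gives $F_\alpha f=\alpha(I-F_\alpha)\int_0^\cdot f$, and therefore
$$F_\beta(I-F_\alpha)=\frac\beta\alpha F_\alpha(I-F_\beta).$$
Hence, if $i$ is fast and $p\in(i,k]$ is slow,
$$\Delta_{ik}=\alpha_p\Big(\prod_{i\vee2\le j\le k,\ j\ne p}F_{\alpha_j}\Big)(I-F_{\alpha_p})J_i,\qquad J_1=K^{1-\theta}c_1^K,\quad J_i=\frac{M_i}{\alpha_i}\ \ (i\ge2). \tag{17}$$
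This identity accounts for the averaging of fast noise.

For $j\ge2$ put $H_j^K=K^{(\gamma_j-\theta)_+}F_{\alpha_j}$. We write $f_K\rightsquigarrow f$ if $f$ is continuous on $[0,T]$, $\|f_K\|=O_{\mathbb P}(1)$, and $\sup_{[s,T]}|f_K-f|\to0$ in probability for each $s>0$.

**Lemma 4.** *The operators $H_j^K$ are bounded for $\|\cdot\|$, uniformly in $K$.*

1. *If $f_K\rightsquigarrow f$, then $H_j^Kf_K\rightsquigarrow H_jf$.*
2. *If $\|f_K-f\|\to0$ in probability, with $f$ continuous and $f(0)=0$, then $H_j^Kf_K$ and $H_jf$ have the same properties.*

*For slow $j$, these statements also hold for $I-F_{\alpha_j}$, with limit $I-F_{\lambda_j}$.*

*Proof.* Let $j$ be slow. The kernel $\tau_je^{-\alpha_jt}$ of $H_j^K$ is bounded and converges uniformly on $[0,T]$ to the kernel of $H_j$. Either hypothesis implies $f_K\to f$ in $L^1[0,T]$, in probability. So $H_j^Kf_K\to H_jf$ uniformly. The same argument applies to $F_{\alpha_j}$.

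Let $j$ be fast. Extend functions by $0$ to negative times. Then $H_j^K=F_{\alpha_j}$ averages over an exponential delay of rate $\alpha_j\to\infty$, and is a contraction. If $\omega_f$ is the modulus of continuity of $f$, then for $t\ge2s$ and $0<u\le s$,
$$|F_{\alpha_j}f_K(t)-f(t)|\le\sup_{[s,T]}|f_K-f|+\omega_f(u)+e^{-\alpha_ju}(\|f_K\|+\|f\|).$$
This proves the first statement. If $f(0)=0$, the extension of $f$ is continuous. The bound then holds for all $t\in[0,T]$ with $\|f_K-f\|$ as its first term, which proves the second statement. ∎

## 4. Proof of Theorem 1

### 4.1 Which sources can dominate

**Lemma 5.** *Let $g_k\ge\theta$, $i\in\mathcal I_k$ and $i\ge2$. If $i$ is fast, then $g_{i-1}<\gamma_i$. If $i=n$, then $g_{n-1}<\theta\le\gamma_n$.*

*Proof.* Let $i$ be fast. If some $j<i$ is slow, take the last such $j$. Then (2) gives $e_{jk}-e_{ik}\ge\Gamma_i-\Gamma_j>0$, a contradiction. So all $j\le i$ are fast. If $g_{i-1}\ge\gamma_i$, choose $j<i$ with $\gamma_j=g_i$. Then
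$$e_{jk}-e_{ik}\ge\Gamma_i-\Gamma_j+2(\gamma_j-\gamma_i)>0,$$
again a contradiction.

Let $i=k=n$. If some $j<n$ is slow, take the last such $j$. Then $e_{jn}-e_{nn}\ge2\gamma_n-2(\gamma_n-\theta)_+>0$, which is impossible. So $g_{n-1}<\theta\le g_n$. ∎

### 4.2 The random clocks

The $W_i^K$ are independent centered Lévy processes with variance $u$ at time $u$ and jumps of size $v_i^{-1/2}\to0$. They therefore converge in law to independent Brownian motions. The process $N$ is a measurable function of them. By Skorokhod's representation theorem, we may assume that almost surely $W_i^K\to W_i$ locally uniformly, for all $i$. Unless stated otherwise, limits in §4.2 and §4.3 are in probability on this space.

**Lemma 6.** *If $\theta\le1$, then $\|X_1-y_1\|\to0$. If $\theta>1$, then $c_1^K\rightsquigarrow\zeta$.*

*Proof.* If $\theta<1$, then $\mu_1\to0$, and the claim follows from (12), (15) and Doob's inequality.

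Let $\theta\ge1$, so that $\mu_1=\sqrt{\tau_1}$. We argue almost surely. The walk $w_K=X_1(0)+\sqrt{\tau_1}W_1^K$ converges locally uniformly to $w$. It cannot jump over $0$, and $w$ takes negative values immediately after $\zeta$. So the first zero $\zeta_K$ of $w_K$ converges to $\zeta$.

Let $c_K(t)=K^{-1}\int_0^tN_1(Ks)\,ds$. Its right derivative is $N_1(Kt)/K=w_K(c_K(t))$. Thus $c_K$ is given by (3) with $(w_K,\zeta_K)$ in place of $(w,\zeta)$. For each $u<\zeta$ we have $\int_0^u1/w_K\to\int_0^u1/w$, and the limit is finite and strictly increasing in $u$. Together with $\zeta_K\to\zeta$, this gives $c_K(t)\to c(t)$ for each $t$. The convergence is locally uniform, since the functions are monotone and $c$ is continuous.

For $\theta=1$ we conclude that $X_1=w_K\circ c_K\to w\circ c$ uniformly. For $\theta>1$, fix $s,a>0$. For large $K$ and all $t\ge s$,
$$c_K(a)\le c_K(K^{\theta-1}t)=c_1^K(t)\le\zeta_K .$$
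Since $c(a)\uparrow\zeta$ as $a\to\infty$, the claim follows. ∎

**Lemma 7.** *For every $i$, $c_i^K(T)=O_{\mathbb P}(1)$ and $\|M_i\|=O_{\mathbb P}(\mu_i)$. If $g_k\ge\theta$ and $i\in\mathcal I_k$, then $\|R_i\|=o_{\mathbb P}(\mu_i)$.*

*Proof.* If $g_i\ge\theta$, the first claim follows from (15).

Suppose $g_i<\theta$, so that $\theta>1$. For $a>0$ let $\rho=T\wedge\inf\{t:c_1^K(t)\ge a\}$. Optional stopping in (12), with $X_j(\rho)\ge0$, gives
$$\mathbb E\int_0^\rho X_j\le\frac{X_j(0)}{\alpha_j}+\mathbb E\int_0^\rho X_{j-1}\qquad(j\ge2).$$
Hence
$$\mathbb E\int_0^\rho X_i\le aK^{1-\theta}+C\sum_{j=2}^iK^{\gamma_j-\theta}\le(a+C)K^{g_i-\theta}.$$
That is, $\mathbb Ec_i^K(\rho)\le a+C$. By Lemma 6, $\limsup_K\mathbb P(\rho<T)\le\mathbb P(\zeta\ge a)$, which is small for large $a$. This proves the first claim.

By Lenglart's inequality, a martingale started at $0$ with bracket $O_{\mathbb P}(\nu_K^2)$ has supremum $O_{\mathbb P}(\nu_K)$. So (12) and (13) give the second claim.

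For the third, note that the factor $\frac{d_i-b_i}{r_i}K^{\theta_{i-1}-\theta_i}$ in (13) tends to $0$ when $i<n$. When $i=n\in\mathcal I_n$ it also tends to $0$, because $\theta_{n-1}<\theta_n$ by Lemma 5. ∎

**Lemma 8.** *If $i$ is slow, then $\|c_i^K-\int_0^\cdot y_i\|\to0$. If $i\ge2$ and $g_{i-1}<\gamma_i<\theta$, then $c_i^K\rightsquigarrow x_i/\tau_i$.*

*Proof.* We show by induction that $X_i\to y_i$ in $L^1[0,T]$ for every $i$. For $i=1$ this follows from Lemma 6. For $i\ge2$ use (14). Its last term tends to $0$ uniformly, by Lemma 7 and $\mu_i\to0$. The operators $F_{\alpha_i}$ are contractions of $L^1[0,T]$. They converge strongly to $I$ if $i$ is fast, and to $F_{\lambda_i}$ if $i$ is slow. In the same two cases, $e^{-\alpha_it}$ converges in $L^1$ to $0$ and to $e^{-\lambda_it}$. This completes the induction. For slow $i$ we have $c_i^K=\int_0^\cdot X_i$, so the first claim follows.

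In the second case,
$$\alpha_i\int_0^TX_{i-1}=\tau_iK^{g_{i-1}-\gamma_i}c_{i-1}^K(T)\to0 .$$
So (14) gives $X_i(t)=X_i(0)e^{-\alpha_it}+o_{\mathbb P}(1)$, uniformly on $[0,T]$. Inserting this in (12), we find
$$\tau_ic_i^K(t)=\alpha_i\int_0^tX_i=X_i(0)(1-e^{-\alpha_it})+o_{\mathbb P}(1),$$
again uniformly. ∎

### 4.3 Convergence

Fix $k$ with $g_k\ge\theta$, and let $q$ be the last slow index in $[1,k]$. Put
$$\hat M_i=K^{-(\theta_i-\Gamma_i-\gamma_n\mathbf 1_{i=n})/2}M_i.$$
By (11) and Lemma 7, $\|\hat M_i\|=O_{\mathbb P}(1)$ for every $i$, and
$$\Big\|\hat M_i-\frac{\tau_i}{\sqrt{\tau_1}}\,W_i\circ c_i^K\Big\|\to0\qquad(i\in\mathcal I_k). \tag{18}$$
Every $i\le k$ falls into one of three cases.

*Case 1: $i$ is slow.* By (2) and (16),
$$K^{-e_{ik}/2}\Delta_{ik}=H_k^K\cdots H_{i+1}^K(I-F_{\alpha_i})\hat M_i .$$
Its norm is $O_{\mathbb P}(1)$. If $i\in\mathcal I_k$, it converges uniformly to the process (4), by (18) and Lemmas 8 and 4.

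*Case 2: $i$ is fast and $i<q$.* Let $p$ be the first slow index after $i$. By (2) and (17),
$$K^{-e_{ik}/2}\Delta_{ik}=\tau_p\Big(\prod_{i\vee2\le j\le k,\ j\ne p}H_j^K\Big)(I-F_{\alpha_p})\hat J_i,$$
where $\hat J_1=c_1^K$ and $\hat J_i=\hat M_i/\tau_i$ for $i\ge2$. Again the norm is $O_{\mathbb P}(1)$.

If $i\in\mathcal I_k$, then $p$ is the first slow index overall, by Lemma 5. Lemmas 5, 6 and 8 together with (18) give $\hat J_i\rightsquigarrow\xi_i$. Since $(I-F_{\lambda_p})1=e^{-\lambda_p\cdot}$, Lemma 4 shows that $K^{-e_{ik}/2}\Delta_{ik}\rightsquigarrow Y_{ik}$, the process (5).

*Case 3: $i>q$.* Then $i\notin\mathcal I_k$ by Lemma 5. Also $e_{qk}=\theta-\Gamma_q$, so
$$\|\Delta_{ik}\|\le2\|M_i\|=O_{\mathbb P}\big(K^{(\theta-\Gamma_i)/2}\big)=o_{\mathbb P}\big(K^{e_k/2}\big).$$

In all cases, $K^{-e_k/2}\|\Delta_{ik}\|\to0$ for $i\notin\mathcal I_k$. Summing over $i$ gives $Y_k^K\rightsquigarrow Y_k$. If $\theta\le1$, index $1$ is slow, so $\mathcal I_k$ contains only slow indices and the convergence is uniform on $[0,T]$. All these limits hold in probability on one space, hence jointly in $k$.

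### 4.4 Random initial states and non-degeneracy

Let $\Psi$ be a bounded continuous functional, and let $\psi_K(z)=\mathbb E[\Psi(Y^K)\mid X(0)=z]$. We have shown that $\psi_K(z_K)\to\mathbb E\Psi(Y)$ whenever $z_K\to x$, along any sequence $K\to\infty$. So $X(0)\to x$ in probability implies $\psi_K(X(0))\to\mathbb E\Psi(Y)$ in probability.

For slow $i$, integration by parts in (4) gives
$$Y_{ik}(t)=\int_0^t\phi_{ik}(t-s)\,d\Big[W_i\Big(\int_0^sy_i\Big)\Big],$$
with a deterministic kernel $\phi_{ik}$ that is positive on $(0,\infty)$. The deterministic factor in (5) is also positive there. Given $W_1$, the variables $Y_{ik}(t)$ with $i\ge2$ are independent centered Gaussians.

Suppose $i\in\mathcal I_k$, $i\ge2$ and $x_i>0$. Then the conditional variance of $Y_{ik}(t)$ is positive. For fast $i$ this is clear from (5), and for slow $i$ it follows from $y_i(s)\ge x_ie^{-\lambda_is}$.

Suppose $1\in\mathcal I_k$. Then the conditional mean of $Y_k(t)$ is $Y_{1k}(t)$, which is not constant. Indeed, for $\theta\le1$ its variance is $x_1\int_0^t\phi_{1k}^2>0$, and for $\theta>1$ it is a positive multiple of $\zeta$.

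In both cases $Y_k(t)$ is non-degenerate. This proves Theorem 1. ∎

### 4.5 Two complements

Here $X(0)$ is again deterministic and converges to $x$.

*Longer time scales are trivial.* Let $\theta>g_k$ and $s>0$. A critical birth–death process satisfies $\mathbb P(N_1(u)>0)\le N_1(0)/(1+\tau_1u/2)$. So $X_1(s/2)=0$ with probability tending to $1$. Put $\alpha=\min_{2\le l\le k}\alpha_l$. The Markov property, (14) and (15) give
$$\mathbb E[X_j(s);\,X_1(s/2)=0]\le Ce^{-\alpha s/(2k)}\qquad(2\le j\le k).$$
This decays faster than any power of $K$. So, with probability tending to $1$, the first $k$ compartments are empty from time $sK^\theta$ on.

*Starting from stem cells only.* Let $\theta\le1$ and $N_i(0)=0$ for $i\ge2$. The limit in Theorem 1 may then vanish. In this case, for all exponents,
$$K^{-e_{1k}/2}(X_k-\bar X_k)\Rightarrow Y_{1k}.$$
To see this, put $s_i=\sum_{j=2}^i(\gamma_j-\theta)_+$. By (14), $\mathbb EX_i\le CK^{-s_i}$ on $[0,T]$. Then (12), (13) and Doob's inequality give $\mathbb E\|M_i\|^2\le CK^{\theta-\Gamma_i-s_i}$. For $i\ge2$ we have $s_i<\Gamma_i-1$, so
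$$\mathbb E\|\Delta_{ik}\|^2\le CK^{e_{1k}+1-\Gamma_i+s_i}=o(K^{e_{1k}}).$$
Finally $K^{-e_{1k}/2}\Delta_{1k}\to Y_{1k}$ as in Case 1, because $R_1=0$.

## 5. Proof of Theorem 2

We use the Komlós–Major–Tusnády theorem in the following form ([10], [9, §7.5]). Let $S$ be the rate-one symmetric simple random walk. There are constants $C,a>0$ such that, for each $h\ge2$, $S$ can be coupled with a Brownian motion $\tilde W$ so that
$$\mathbb P\Big(\sup_{u\le h}|S(u)-\tilde W(u)|>C\log h+y\Big)\le Ce^{-ay}\qquad(y>0). \tag{19}$$
The idea of combining (19) with time changes is due to Kurtz [11].

**Step 1: coupling the stem cells with a Feller diffusion.** Here $\mu_1=\varepsilon\sqrt{\tau_1}$, and $\sqrt{v_1}\,W_1^K(\cdot/v_1)$ has the law of $S$. Let $W$ be the Brownian motion obtained from (19), with $h=3x_1Tv_1$, by the same rescaling. In this section put
$$w_K=X_1(0)+\varepsilon\sqrt{\tau_1}\,W_1^K,\qquad w=x_1+\varepsilon\sqrt{\tau_1}\,W.$$
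Define $c$ from this $w$ by (3), and let $\mathcal Z=w\circ c$. Then $X_1=w_K\circ c_1^K$. On an extension of the space there is a Brownian motion $B$ such that
$$U^\varepsilon:=\varepsilon^{-1}(\mathcal Z-x_1)=\int_0^\cdot\sqrt{\tau_1\mathcal Z}\,dB. \tag{20}$$

Since $\mu_1/\sqrt{v_1}=1/K$, (19) and the Gaussian tail bound show that, with probability $1-O(K^{-2})$,
$$|w_K-w|\le\frac{C\log K}K\quad\text{and}\quad w_K,w\in[x_1/2,\,2x_1]\qquad\text{on }[0,3x_1T].$$
On this event both clocks are at most $2x_1T$ up to time $T$, and
$$\int_0^{c_1^K(t)}\frac{du}{w_K(u)}=t=\int_0^{c(t)}\frac{du}{w(u)}.$$
It follows that, for some constant $C_1$,
$$\|c_1^K-c\|\le2x_1\int_0^{2x_1T}\Big|\frac1{w_K}-\frac1w\Big|\le\frac{C_1\log K}K.$$

By the reflection principle and a union bound, the modulus of continuity of $W$ on $[0,3x_1T]$ satisfies
$$\omega_W(C_1\log K/K)\le C\log K/\sqrt K$$
with probability $1-O(K^{-2})$. When both events hold, $\|Y_1^K-U^\varepsilon\|\le C\log K/\sqrt K$, where we used $K\varepsilon\ge\sqrt K$.

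By Doob's inequality, $\|Y_1^K\|$ and $\|U^\varepsilon\|$ are bounded in $L^2$. Applying Cauchy–Schwarz on the exceptional event, and recalling that $\varepsilon=K^{\theta/2}/\sqrt K$, we obtain
$$\mathbb E\|Y_1^K-U^\varepsilon\|\le\frac{C\log K}{\sqrt K}=o(\varepsilon). \tag{21}$$

**Step 2: expanding the diffusion.** We have $\mathbb E\mathcal Z(t)^2=x_1^2+\varepsilon^2\tau_1x_1t$. The Burkholder–Davis–Gundy inequality then gives $\mathbb E\|U^\varepsilon\|^4\le C$. For $y\ge-1$,
$$|\sqrt{1+y}-1|\le|y|,\qquad |\sqrt{1+y}-1-y/2|\le y^2/2.$$
Apply these in (20) with $y=\varepsilon U^\varepsilon/x_1$. Doob's inequality gives
$$\mathbb E\|U^\varepsilon-U\|^2\le C\varepsilon^2,\qquad \mathbb E\Big\|U^\varepsilon-U-\frac\varepsilon2\sqrt{\frac{\tau_1}{x_1}}\int_0^\cdot U^\varepsilon\,dB\Big\|^2\le C\varepsilon^4.$$
The first bound lets us replace $U^\varepsilon$ by $U$ in the stochastic integral. Since $\frac12\sqrt{\tau_1/x_1}\int_0^\cdot U\,dB=Q$, we get $\mathbb E\|U^\varepsilon-U-\varepsilon Q\|\le C\varepsilon^2$. With (21), this proves (7).

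**Step 3: the other sources of noise.** All $\theta_i$ equal $\theta$. So (12), (13), (15) and Doob's inequality give $\mathbb E\|M_i\|\le C\mu_i$. For $1<i<n$, formula (17) with $p=n$ yields
$$\varepsilon^{-1}\mathbb E\|\Delta_{in}\|\le C\alpha_i^{-1}K^{-(\Gamma_i-1)/2}=o(\delta).$$
For the last compartment,
$$\varepsilon^{-1}\mathbb E\|\Delta_{nn}\|\le CK^{-(\Gamma_n-1+\gamma_n)/2}\le CK^{-\gamma_n}=o(\delta).$$
Let $\Phi=F_{\alpha_{n-1}}\cdots F_{\alpha_2}$. Then $\varepsilon^{-1}\Delta_{1n}=\Phi FY_1^K$, and $\Phi F$ is a contraction. By (7),
$$\mathbb E\|Y_n^K-\Phi Y-\varepsilon\Phi FQ\|=o(\varepsilon+\delta). \tag{22}$$

**Step 4: the delay.** Extend functions by $0$ to negative times. Then $\Phi f(t)=\int f(t-u)\,\pi(du)$, where $\pi$ is the law of a sum of independent exponential variables with rates $\alpha_2,\dots,\alpha_{n-1}$. It has mean $\delta$ and second moment at most $2\delta^2$.

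The extension of $Y$ is $C^1$, because $Y'=\tau_n(U-Y)$ vanishes at $0$. The $\frac13$-Hölder constant of $Y'$ on $(-\infty,T]$ is integrable. Taylor's formula therefore gives
$$\mathbb E\|\Phi Y-Y+\delta Y'\|\le C\int u^{4/3}\pi(du)\le C\delta^{4/3}.$$
The function $FQ$ has Lipschitz constant at most $2\tau_n\|Q\|$, so $\mathbb E\|\Phi FQ-FQ\|\le C\delta$. Inserting both bounds in (22) proves (8), and hence the upper bound in (9).

**Step 5: the lower bound.** Let
$$G=Y(T)=\sqrt{\tau_1x_1}\int_0^T\big(1-e^{-\tau_n(T-s)}\big)\,dB(s),\qquad\sigma^2=\operatorname{Var}G.$$
If $\tilde G$ is centered and jointly Gaussian with $G$, then
$$\mathbb E[e^{\mathrm iG}\tilde G]=\mathrm i\operatorname{Cov}(G,\tilde G)\,e^{-\sigma^2/2},\qquad \mathbb E[e^{\mathrm iG}(\tilde G^2-\mathbb E\tilde G^2)]=-\operatorname{Cov}(G,\tilde G)^2e^{-\sigma^2/2}.$$
By (8) and Taylor's formula,
$$\begin{aligned}\mathbb Ee^{\mathrm iY_n^K(T)}-\mathbb Ee^{\mathrm iG}&=\mathrm i\,\mathbb E\big[e^{\mathrm iG}\big(\varepsilon FQ(T)-\delta Y'(T)\big)\big]+o(\varepsilon+\delta)\\&=e^{-\sigma^2/2}(\delta D_1-\mathrm i\varepsilon D_2)+o(\varepsilon+\delta),\end{aligned}$$
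where
$$D_1=\operatorname{Cov}(Y(T),Y'(T))=\frac12\frac{d\sigma^2}{dT}=\frac{\tau_1x_1}2\big(1-e^{-\tau_nT}\big)^2>0,$$
$$D_2=\frac{\tau_1\tau_n}4\int_0^Te^{-\tau_n(T-s)}\operatorname{Cov}(G,B(s))^2\,ds>0.$$
One correction is real and the other is imaginary, so they cannot cancel. The map $f\mapsto e^{\mathrm if(T)}$ is $1$-Lipschitz. Hence $d_W(Y_n^K,Y)$ is at least a positive constant times $\varepsilon+\delta$ for large $K$. This proves (9). ∎

## 6. Proof of Corollary 3

Let $\bar Z_i=\mathbb E[Z_i^K\mid N(0)]$. Then
$$\tau_2\bar Z_2(t)=\tau_1Z_1^K(0)+\big(\tau_2Z_2^K(0)-\tau_1Z_1^K(0)\big)e^{-\alpha_2t},\qquad \bar Z_3'=(1+\eta)\tau_2\bar Z_2-\tau_3\bar Z_3.$$
Solve for $\bar Z_3$, subtract $z_3$, and use $m_3=\frac{\tau_1}{\tau_3}(1+\eta)K^{\Gamma_3}$. This gives $V_1^K=V_1^K(0)+Y_1^K$ and
$$V_3^K(t)-\beta_K(t)=V_3^K(0)e^{-\tau_3t}+\frac{\tau_1}{\tau_3}V_1^K(0)(1-e^{-\tau_3t})+\frac{\tau_1}{\tau_3}(1+\eta)Y_3^K(t).$$

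By Theorem 1, $(Y_1^K,Y_3^K)$ converges to $(U,FU)$, conditionally on $N(0)$. This limit does not depend on $x_2$. By compactness, the convergence of $\psi_K$ in §4.4 is therefore uniform over bounded values of $X_2(0)$, so tightness of $Z_2^K(0)$ suffices. Passing to the limit in the two identities gives the solution of (1). This proves the first assertion.

Since $Z_1^K(0)=x_1+O_{\mathbb P}(\varepsilon)$,
$$u_K=\Big(\frac{\tau_1x_1}{\tau_3}+o_{\mathbb P}(1)\Big)K^{(1-2\gamma_2-\gamma_3)/2},$$
$$\tilde u_K=(1+o(1))\,K^{(1+2\gamma_2-3\gamma_3)/2}\Big(Z_2^K(0)-\frac{\tau_1x_1}{\tau_2}\Big)+o_{\mathbb P}(1).$$
So (10) says exactly that $u_K$ and $\tilde u_K$ tend to $0$ in probability. In that case $\|\beta_K\|\to0$, which proves sufficiency.

Conversely, suppose $V_3^K\Rightarrow V_3$. Both $V_3^K$ and $V_3^K-\beta_K$ have continuous limits, so $\beta_K$ is tight with continuous limit points. Evaluating $\beta_K$ at $T/2$ and $T$ gives a linear system for $(u_K,\tilde u_K)$ whose matrix has an invertible limit. Hence $(u_K,\tilde u_K)$ is tight.

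Let $t_K=\alpha_2^{-1/2}\to0$. Since $\beta_K(0)=0$, we have $\beta_K(t_K)\to0$ in probability. But $\beta_K(t_K)=\tilde u_K+o_{\mathbb P}(1)$, so $\tilde u_K\to0$.

Tightness of $u_K$ forces $2\gamma_2+\gamma_3\ge1$. If equality held, $V_3^K(T)$ would converge in law both to $V_3(T)$ and to $V_3(T)$ plus a nonzero constant, which is impossible. So (10) holds. ∎
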